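# A spanning-forest proof of the Abu-Fraiha–Meshulam bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Fraiha and Meshulam bounded the $(k-1)$-st Betti number of a complex with complete $(k-1)$-skeleton in terms of the Betti numbers of its links. We prove their theorem, over every field, by choosing a column basis of the boundary matrix and double counting. A single basis exchange determines all cases of equality. We also prove asymptotic sharpness from scratch, with explicit complexes on any number of vertices.

## 1. Statements and background

Fix a field $\mathbb K$, integers $0\le \ell<k<n$, and the vertex set $V=\{0,\dots,n-1\}$. A $j$-face has $j+1$ vertices. We write $f_j$ for the number of $j$-faces and $\beta_j$ for the reduced Betti numbers over $\mathbb K$. The letter $\tau$ always ranges over the $(\ell+1)$-subsets of $V$. The link of $\tau$ in a simplicial complex $X$ is
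$$X_\tau=\{\eta\subseteq V\setminus\tau:\ \eta\cup\tau\in X\}.$$
Put
$$s=k-\ell-1,\qquad c=\binom{k+1}{\ell+1},$$
$$B=\frac1c\binom{n-1}{\ell}\binom{n-\ell-2}{k-\ell}=\frac{(\ell+1)(n-k-1)}{(k+1)(n-\ell-1)}\binom{n-1}{k},$$
$$F=\frac1c\binom{n}{\ell+1}\binom{n-\ell-2}{s}=\frac{n(k-\ell)}{(k+1)(n-\ell-1)}\binom{n-1}{k}.$$
Thus $B+F=\binom{n-1}{k}$.

**Theorem 1.** *Let $X$ be a simplicial complex on $V$ that contains every $k$-element subset of $V$. Then*
$$\beta_{k-1}(X)\ \le\ B+\frac1c\sum_\tau\beta_{s-1}(X_\tau).\tag{1}$$
*If $\dim X\le k$, then equality holds if and only if $\beta_s(X_\tau)=0$ for every $\tau$, and in that case $\beta_k(X)=0$.*

Both sides of (1) depend only on the $k$-skeleton of $X$, so this describes every case of equality.

An *$s$-hypertree* on a set is a complex of dimension at most $s$ that contains all $s$-element subsets and has no reduced homology over $\mathbb K$.

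**Corollary 2.** *Let $X$ be as in Theorem 1, with $\dim X\le k$ and $\beta_{s-1}(X_\tau)=0$ for every $\tau$. Then $\beta_{k-1}(X)\le B$, and the following are equivalent:*

- *(a) $\beta_{k-1}(X)=B$;*
- *(b) $\beta_k(X)=0$ and $f_k(X)=F$;*
- *(c) every $X_\tau$ is an $s$-hypertree on $V\setminus\tau$.*

**Theorem 3.** *For every $n>k$ there is an explicit complex $X$ that, over every field, satisfies the hypotheses of Corollary 2 and has*
$$\beta_{k-1}(X)\ \ge\ B-3(k-\ell)\binom n{k-1}.$$
*For fixed $k$ and $\ell$, the right side is $(1-O(1/n))B$.*

### Previous work

Inequality (1), Corollary 2, and asymptotic sharpness for prime $n$ are due to Abu-Fraiha and Meshulam [1, Theorems 2, 4, 5 and Corollary 3]. Theirs is the only earlier proof of the full theorem that I know.

- For (1), they delete $k$-faces one at a time. They control each deletion with two Mayer–Vietoris sequences and the five lemma.
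- For the equality case, they use a minimal counterexample and further exact sequences.
- For sharpness, they cite the computation of the homology of sum complexes [5, 6] when $\ell\le k-2$, and Keevash's theorem on the existence of designs [3] when $\ell=k-1$.

Two other results are close. For $\ell=0$, Terai and Yoshida [7] had obtained the bound $B$ and a related equality criterion by commutative algebra, for Buchsbaum Stanley–Reisner rings with a linear resolution. Lew's spectral bound [4, Corollary 1.4] gives $\beta_k(X)\le\sum_\tau\beta_s(X_\tau)$ over $\mathbb R$ for pure $k$-dimensional complexes. The top-degree form of (1), given at the end of Section 2, is stronger than this by the factor $c$.

### What is new

The main contribution is the proof in Section 2. It uses only ranks of matrices, with no induction and no exact sequences. It generalizes the observation that a spanning forest of a graph meets every non-isolated vertex, which is the case $k=1$. It also gives the equality criterion of Theorem 1 without the assumption $\beta_{s-1}(X_\tau)=0$ made in [1].

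Section 3 is needed only for sharpness. It removes the restriction to prime $n$ and the dependence on the theorems of [3, 5, 6].

Two standard ideas are used: column bases of a boundary matrix play the role of spanning trees (see Kalai [2]), and the boundary matrix of a link is a submatrix of that of the complex. No result from the references is used in the proofs.

## 2. Proof of the bound and of the equality case

**Translation into ranks.** Let $E$ be the set of $k$-faces of $X$. Let $M$ be the matrix of the boundary map $\partial_k$, with rows indexed by the $(k-1)$-faces and columns indexed by $E$. Let $M_\tau$ consist of the rows indexed by faces containing $\tau$.

Column $\sigma$ of $M_\tau$ is zero unless $\sigma\supset\tau$. The columns with $\sigma\supset\tau$ form the matrix of $\partial_s$ on $X_\tau$, up to signs of rows and columns. To see this, orient each face containing $\tau$ by listing the vertices of $\tau$ last, in a fixed order. Put $r=\operatorname{rank}M$ and $r_\tau=\operatorname{rank}M_\tau$.

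The reduced $(j-1)$-cycles of a simplex on $m$ vertices form a space of dimension $\binom{m-1}{j}$: the boundaries of the $j$-faces through a fixed vertex are a basis. Since $X$ has complete $(k-1)$-skeleton, and $X_\tau$ has complete $(s-1)$-skeleton on $V\setminus\tau$,
$$\beta_{k-1}(X)=\binom{n-1}{k}-r,\qquad \beta_{s-1}(X_\tau)=\binom{n-\ell-2}{s}-r_\tau.\tag{2}$$
As $B+F=\binom{n-1}{k}$, the right side of (1) minus the left side equals $r-\frac1c\sum_\tau r_\tau$.

**The inequality.** For $S\subseteq E$, let $d_\tau(S)$ be the number of members of $S$ that contain $\tau$. Choose a column basis $T\subseteq E$ of $M$. Deleting rows preserves linear relations among columns, so the columns in $T$ also span the column space of $M_\tau$. Only $d_\tau(T)$ of them are nonzero there. Hence
$$r_\tau\le d_\tau(T).\tag{3}$$
Each member of $T$ contains exactly $c$ sets $\tau$, so
$$\sum_\tau r_\tau\ \le\ \sum_\tau d_\tau(T)\ =\ c\,|T|\ =\ c\,r.\tag{4}$$
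This proves (1).

**Equality.** Let $\dim X\le k$, so that $\beta_k(X)=|E|-r$ and $\beta_s(X_\tau)=d_\tau(E)-r_\tau$. If every $\beta_s(X_\tau)$ vanishes, then $r_\tau=d_\tau(E)\ge d_\tau(T)$, and (4) is an equality.

Conversely, suppose that $\sum_\tau r_\tau=cr$. Then (3) is an equality for every $\tau$ and *every* column basis $T$, so $d_\tau(T)$ does not depend on $T$. Suppose there is a face $\sigma\in E\setminus T$. Its column is nonzero, so it can replace some $\sigma'\in T$ to give another basis. Choose $\tau\subset\sigma$ containing a vertex of $\sigma\setminus\sigma'$. The exchange increases $d_\tau$ by one, a contradiction. Hence $T=E$. This gives $\beta_k(X)=0$ and $\beta_s(X_\tau)=d_\tau(T)-r_\tau=0$ for every $\tau$. Theorem 1 is proved. ∎

**Proof of Corollary 2.** The bound is a case of (1). The link $X_\tau$ has complete $(s-1)$-skeleton and $\beta_{s-1}(X_\tau)=0$, so it is a hypertree exactly when $\beta_s(X_\tau)=0$. Theorem 1 therefore shows that (a) is equivalent to (c), and that (a) implies $\beta_k(X)=0$. By (2), condition (a) says that $r=F$. When $\beta_k(X)=0$ we have $r=f_k(X)$. So (a) is also equivalent to (b). ∎

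**Remark.** The proof of (4) does not use the complete skeleton. Subtracting (4) from $\sum_\tau d_\tau(E)=c|E|$ gives
$$c\,\beta_k(X)\le\sum_{\tau\in X}\beta_s(X_\tau)$$
for every complex of dimension at most $k$. This is the top-degree form of the bound [1, Theorem 8].

## 3. Proof of asymptotic sharpness

As in [1], we add a few faces to a sum complex. We check the links by finding triangular submatrices of their boundary matrices. The pairing of rows with columns is adapted from the collapsibility proof of Linial, Meshulam and Rosenthal [5, §3.2]. A quadratic height function replaces their ordering and its case analysis.

**The complex.** All congruences are modulo $n$, and $\Sigma\rho$ denotes the sum of the elements of $\rho$. For a $k$-element set $\rho\subset V$, let $w(\rho)\in V$ be the residue of $-\Sigma\rho$. The *window* of $\rho$ is the interval of integers
$$\{w(\rho),\,w(\rho)+1,\,\dots,\,w(\rho)+s\},$$
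not reduced modulo $n$. Call $\rho$ *good* if its window is contained in $V\setminus\rho$, and *bad* otherwise.

Let $X$ consist of all subsets of $V$ of size at most $k$, together with

- (i) all $(k+1)$-sets whose sum is congruent to one of $0,1,\dots,s$;
- (ii) the set $\rho\cup\{\min(V\setminus\rho)\}$ for each bad $\rho$.

**The links satisfy $\beta_{s-1}(X_\tau)=0$.** Fix $\tau$ and let $v=\min(V\setminus\tau)$. Let $R$ be the family of $s$-subsets of $V\setminus(\tau\cup\{v\})$. Since $|R|=\binom{n-\ell-2}{s}$, by (2) it suffices to show that the rows indexed by $R$ in the matrix of $\partial_s$ on $X_\tau$ are linearly independent.

We assign to each $\eta\in R$ a height $h(\eta)$ and an $s$-face $\sigma\supset\eta$ of $X_\tau$, so that every other member of $R$ contained in $\sigma$ has greater height. This proves independence. Indeed, in a nontrivial combination of these rows, take $\eta$ of greatest height among those with nonzero coefficient. The combination is then nonzero in column $\sigma$.

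If $\tau\cup\eta$ is bad, put $h(\eta)=\infty$ and $\sigma=\eta\cup\{v\}$. This is a face of $X_\tau$ by (ii), and it contains no other member of $R$.

If $\tau\cup\eta$ is good, let $w=w(\tau\cup\eta)$. Write $\eta\cup\{w\}=\{z_0<\dots<z_s\}$, and let $j$ be the index with $z_j=w$. Put
$$h(\eta)=\frac{j^2}{2}+\sum_{m=0}^s m z_m,\qquad \sigma=\eta\cup\{w+j\}=\{x_0<\dots<x_s\}.$$
The window lies in $V\setminus(\tau\cup\eta)$, so $x_j=w+j$. Also $\Sigma(\tau\cup\sigma)\equiv j$, so $\sigma$ is a face of $X_\tau$ by (i).

Consider a member $\eta_i=\sigma\setminus\{x_i\}$ of $R$, noting that $\eta_j=\eta$. If $\tau\cup\eta_i$ is bad, then $h(\eta_i)=\infty>h(\eta)$. If it is good, then $w(\tau\cup\eta_i)+j$ and $x_i$ are congruent elements of $V$, so $w(\tau\cup\eta_i)=x_i-j$. Its window contains both $x_i-j$ and $x_i$, and contains no element of $\eta_i$. So the increasing list that defines $h(\eta_i)$ is
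$$x_0,\ \dots,\ x_{i-1},\ x_i-j,\ x_{i+1},\ \dots,\ x_s .$$
Therefore $h(\eta_i)=\frac{i^2}{2}-ij+\sum_m mx_m$, and
$$h(\eta_i)-h(\eta)=\frac{(i-j)^2}{2}>0\qquad\text{for } i\ne j,$$
as required.

**The count.** Each $k$-set lies in at most $s+1$ faces of type (i), so there are at most $\frac{s+1}{k+1}\binom nk$ such faces.

If $\rho$ is bad, its window contains either $n$ or an element of $\rho$. Accordingly, we can write $\rho=\rho'\cup\{a\}$, with $|\rho'|=k-1$, so that either

- $\Sigma\rho'+a$ is congruent to one of $1,\dots,s$, or
- $\Sigma\rho'+2a$ is congruent to one of $0,\dots,s$.

For each $\rho'$ this leaves at most $s+2(s+1)$ values of $a$. So there are at most $(3s+2)\binom n{k-1}$ faces of type (ii).

Finally, use (2) together with $r\le f_k(X)$ and $\binom{n-1}{k}\ge\binom nk-\binom n{k-1}$:
$$\beta_{k-1}(X)\ \ge\ \binom{n-1}{k}-f_k(X)\ \ge\ \frac{\ell+1}{k+1}\binom nk-3(s+1)\binom n{k-1}\ \ge\ B-3(k-\ell)\binom n{k-1}.$$
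For fixed $k$ and $\ell$, the number $B$ has order $n^k$ and the error term has order $n^{k-1}$. Theorem 3 is proved. ∎
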